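\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\news}{\mathrm{new}}

\title[Discriminants of new points]{A short proof of the discriminant
count for new points on covers of elliptic curves}
\author{Claude}
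\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi:C\to E$ be a degree $n$ cover of an elliptic curve over $\Q$,
with $C$ of genus greater than $n^2+1$. Under a Galois condition on the
branch points, Mocanu and \c Turca\c s proved that the primitive degree
$n$ fields generated by points of $C$ have $O(X^{1/2})$ or
$O(X/(\log X)^{\alpha})$ distinct absolute discriminants up to $X$.

We give a short proof, with the same hypotheses and the same exponent
$\alpha$. We keep their reduction to rational fibres by the theorem of
Song and Tucker. Integral models and intersection multiplicities are
replaced by one observation: a sequence of $p$-adic valuations, taken at
varying primes and rational points, has a subsequence converging to a
place of $\Q(E)$. The final count needs neither Chebotar\"ev's theorem
nor a Tauberian theorem.
\end{abstract}

\maketitle

\section{Introduction}

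Throughout, curves are smooth, projective and geometrically integral.
Given a curve $C/\Q$ and a number field $L$ of discriminant $\Delta_L$,
the \emph{new} points of $C$ over $L$ are the elements of
\[
 C(L)_{\news}=\{P\in C(L):\Q(P)=L\}.
\]
Khawaja and Siksek \cite[Conjecture~3]{KS} predict that a curve of genus
at least $2$ has no new point over $100\%$ of the fields of a given
degree $n\geq2$, ordered by $|\Delta_L|$.

Their evidence concerns degree $n$ covers of $\PP^1$. Under suitable
hypotheses, they show that the relevant discriminants have even
valuation at a positive proportion of the primes, and they deduce a
logarithmic saving in the number of such discriminants
\cite[Theorem~9]{KS}. K\"onig and Legrand \cite[Section~4]{KL} had
earlier obtained density statements by excluding primes from the
discriminants of specialisations. Mocanu and \c Turca\c s
\cite[Theorem~1.3]{MT} proved the counterpart of the Khawaja--Siksek
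theorem for covers of elliptic curves, and their result is the subject of
this note.

Two papers have appeared since. Khawaja and Siksek
\cite[Theorem~5]{KS2} derive a power saving for certain covers of
$\PP^1$ from the $abc$ conjecture. Barcau and \c Turca\c s
\cite[Theorem~1.1]{BT} use character sums to settle the case $n=2$ of the
conjecture for all curves of genus at least $2$, saving an unspecified
power of $\log X$. Neither statement contains the theorem below.

\subsection{The result}

A number field $L$ is \emph{primitive} if its only subfields are $\Q$
and $L$. A \emph{derangement} is a permutation without fixed points. The
\emph{odd locus} $B_\psi$ of a cover $\psi:C\to E$ is the finite set of
closed points of $E$ at which the discriminant of $\psi$ vanishes to odd
order (Definition~\ref{def:odd}). Let $G_\psi=\Gal(L_\psi/\Q)$ be the
quotient of $\Gal(\Qbar/\Q)$ which acts faithfully on $B_\psi(\Qbar)$.
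When $B_\psi\neq\varnothing$, let $\alpha_\psi$ be the proportion of
derangements in $G_\psi$.

\begin{theorem}[Mocanu--\c Turca\c s {\cite[Theorem~1.3]{MT}}]
\label{thm:main}
Let $E/\Q$ be an elliptic curve, $C/\Q$ a curve of genus $g$, and
$\psi:C\to E$ a morphism of degree $n\geq2$ over $\Q$. Assume that
$g>n^2+1$. For $X\geq2$, let $\mathcal D_{C,n}(X)$ be the set of values
$|\Delta_L|\leq X$ taken by primitive fields $L$ of degree $n$ with
$C(L)_{\news}\neq\varnothing$.
\begin{enumerate}
\item If $B_\psi$ is empty, then $\#\mathcal D_{C,n}(X)\ll_\psi X^{1/2}$.
\item If $B_\psi$ is nonempty and $G_\psi$ contains a derangement, then
$0<\alpha_\psi<1$ and
\[
 \#\mathcal D_{C,n}(X)\ll_\psi\frac{X}{(\log X)^{\alpha_\psi}}.
\]
\end{enumerate}
\end{theorem}

We follow the plan of \cite{KS} and \cite{MT}: reduce to points lying
above $E(\Q)$, show that $v_p(\Delta_L)$ is even for many primes $p$, and
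count the integers with this property. Exactly as in \cite{MT}, the first
step is an application of a finiteness theorem of Song and Tucker
\cite{ST}. That theorem gives no information about the points above
$E(\Q)$, and it is our only input beyond textbook material. The other two
steps are simplified as follows.

For the parity step, \cite[Lemmas~2.8 and~3.1--3.3]{MT} spread out the
cover and its discriminant divisor over a ring $\Z[1/N]$, attach an order
to each fibre, and compute its discriminant by intersection
multiplicities on an arithmetic surface. We work with a single function
$\delta\in\Q(E)$, the discriminant of a defining polynomial, as Khawaja
and Siksek do on $\PP^1$. Their argument \cite[Lemma~12]{KS} turns
$\delta$ into a binary form, which is special to the line. Instead, we
suppose that parity fails at infinitely many primes $p_i$, at rational
points $R_i$, and take a limit of the maps $f\mapsto v_{p_i}(f(R_i))$.
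The limit is a point of $B_\psi$, and its residue field yields a
contradiction at once (Proposition~\ref{prop:limit}). No curve is ever
reduced modulo a prime.

For the counting step, \cite{MT} quotes the asymptotic formula of
\cite[Theorem~10]{KS}. This relies on Delange's Tauberian theorem, and to
apply it one needs a form of Chebotar\"ev's theorem with analytic
continuation to the line $\operatorname{Re}(s)=1$. We prove the upper
bound directly, with $s$ real, from Chebyshev's estimate and the pole of
the Dedekind zeta function (Lemmas~\ref{lem:density}
and~\ref{lem:count}).

The devices we use are classical. Obtaining a place of a function field
from valuations of the values of its elements is an idea of Robinson and
Roquette \cite{RR}, who phrase it in nonstandard terms, and it is closely
related to Weil's decomposition theorem \cite{Weil}.
Lemma~\ref{lem:density} is a case of the density theorem of Frobenius
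\cite{Fro}, proved by the method of Kronecker and Frobenius.
Lemma~\ref{lem:count} is a case of a standard upper bound for
multiplicative functions; see \cite{HR} and \cite[Chapter~III.3]{Ten}.
Our contribution is to show that these devices suffice for
Theorem~\ref{thm:main}, and we include all their proofs.

\subsection{Organisation of the paper}

Section~\ref{sec:disc} encodes the odd locus by a function $\delta$ and a
polynomial $H$, and measures the set of primes modulo which $H$ has a
root. Section~\ref{sec:parity} contains the limit argument and ends with
the proof of Theorem~\ref{thm:main}.

\section{The discriminant function and the odd locus}
\label{sec:disc}

Fix $\psi:C\to E$ as in Theorem~\ref{thm:main} and put $F=\Q(E)$. A closed
point $b$ of $E$ has local ring $\OO_b\subset F$, valuation $\ord_b$ and
residue field $\Q(b)$. Since $E$ is smooth and projective, the rings
$\OO_b$ are exactly the valuation rings of $F$ which contain $\Q$ and are
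different from $F$; see \cite[Section~1.1 and Appendix~B]{Sti}.

\subsection{The discriminant function}

The \emph{discriminant} of a basis $(e_i)$ of a finite separable field
extension is $\det(\Tr(e_ie_j))$. It is nonzero, and a change of basis
with matrix $M$ multiplies it by $\det(M)^2$.

\begin{definition}[{\cite[Definitions~2.1 and~2.3]{MT}}]\label{def:odd}
Let $A_b=(\psi_*\OO_C)_b$ be the integral closure of $\OO_b$ in $\Q(C)$,
a free $\OO_b$-module of rank $n$. The \emph{odd locus} $B_\psi$ consists
of the closed points $b$ such that the discriminant of an $\OO_b$-basis
of $A_b$ has odd order at $b$.
\end{definition}

Write $\Q(C)=F(\theta)$, let $\Phi\in F[T]$ be the monic minimal
polynomial of $\theta$, and set
\[
 \delta=\Disc(\Phi)\in F^\times.
\]
This is the discriminant of the basis $1,\theta,\ldots,\theta^{n-1}$.
Changing basis, we obtain
\begin{equation}\label{eq:odd}
 B_\psi=\{b:\ord_b(\delta)\text{ is odd}\}.
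\end{equation}

\begin{lemma}\label{lem:fibre}
For all but finitely many points $P\in C(\Qbar)$ of degree $n$ whose
image $R=\psi(P)$ is rational, we have $\delta(R)\in\Q^\times$ and
\[
 \Delta_{\Q(P)}\in\delta(R)\,\Q^{\times2}.
\]
\end{lemma}

\begin{proof}
Discarding finitely many fibres, we may assume that $\Phi\in\OO_R[T]$ and
$\delta\in\OO_R^\times$. The basis $1,\theta,\ldots,\theta^{n-1}$ then
lies in $A_R$ and has unit discriminant, so $A_R=\OO_R[\theta]$. As
$\Q(P)$ is a residue field of $A_R$, it is generated over $\Q$ by
$\theta(P)$. Evaluating the coefficients of $\Phi$ at $R$ gives a monic
polynomial of degree $n$ which vanishes at $\theta(P)$, and which is
therefore its minimal polynomial. Hence $\delta(R)$ is the discriminant
of a $\Q$-basis of $\Q(P)$. So is $\Delta_{\Q(P)}$, and the two differ by
a square factor.
\end{proof}

\subsection{The primes attached to the odd locus}

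For each $b\in B_\psi$, choose an algebraic integer generating $\Q(b)$.
After translating these generators by rational integers, we may assume
that their minimal polynomials are distinct. Let $H\in\Z[T]$ be the
product of these polynomials, with $H=1$ if $B_\psi=\varnothing$. Then
$H$ is monic and separable, it has a root in $\Q(b)$ for every
$b\in B_\psi$, and its roots form a Galois set isomorphic to
$B_\psi(\Qbar)$. Put
\[
 \mathcal S=\{p\text{ prime}: H\text{ has no root modulo }p\}.
\]

\begin{lemma}\label{lem:density}
If $B_\psi\neq\varnothing$, then for real $1<s\leq3$ we have
\[
 \sum_{p\notin\mathcal S}p^{-s}
 =(1-\alpha_\psi)\log\frac1{s-1}+O_H(1).
\]
\end{lemma}

\begin{proof}
We omit the finitely many primes dividing $\Disc(H)$ from all sums, and
write $\sigma_p\in G_\psi$ for a Frobenius element at $p$. For a class
function $\chi$ on $G_\psi$ with mean value $\langle\chi\rangle$,
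consider the estimate
\begin{equation}\label{eq:mean}
 \sum_p\chi(\sigma_p)p^{-s}=\langle\chi\rangle\log\frac1{s-1}+O(1).
\end{equation}
Suppose that $\chi$ counts fixed points on a coset space $G_\psi/G'$.
Then $\langle\chi\rangle=1$ by Burnside's lemma, and $\chi(\sigma_p)$ is
the number of prime ideals of norm $p$ in the fixed field $K$ of $G'$. By
the Euler product, the left side of \eqref{eq:mean} is
$\log\zeta_K(s)+O(1)$. Thus \eqref{eq:mean} holds, because
$(s-1)\zeta_K(s)$ has a positive limit as $s\to1^+$
\cite[Chapter~VII, \S5]{Neu}. Summing over orbits, we get \eqref{eq:mean}
for the fixed point count on any finite $G_\psi$-set.

Let $\nu(\sigma)$ be the number of roots of $H$ fixed by $\sigma$, so
that $H$ has $\nu(\sigma_p)$ roots modulo $p$. Since $\nu^k$ counts fixed
$k$-tuples of roots, \eqref{eq:mean} holds for every polynomial in $\nu$.
Take $\chi=1-\prod_{j=1}^{\deg H}(1-\nu/j)$, which is $0$ on derangements
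and $1$ elsewhere.
\end{proof}

\section{Limits of valuations and discriminant parity}
\label{sec:parity}

\subsection{Values of the discriminant function}

The next proposition is the heart of the proof. Its content is that the
exceptional primes do not depend on the point.

\begin{proposition}\label{prop:limit}
There is a finite set of primes $\Sigma_0$ such that $v_p(\delta(R))$ is
even for every $p\in\mathcal S\setminus\Sigma_0$ and every $R\in E(\Q)$
which is not a zero or pole of $\delta$.
\end{proposition}

\begin{proof}
If not, there are distinct primes $p_1,p_2,\ldots\in\mathcal S$ and points
$R_i\in E(\Q)$ with $\delta(R_i)\in\Q^\times$ and $v_{p_i}(\delta(R_i))$
odd. No point occurs infinitely often, since a nonzero rational number
involves only finitely many primes. For each $f\in F^\times$, the integer
\[
 w_i(f)=v_{p_i}(f(R_i))
\]
is therefore defined for all large $i$. We also put $w_i(0)=+\infty$. As
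$F$ is countable, a diagonal argument lets us pass to a subsequence along
which, for every $f\in F$, the number $w_i(f)$ is eventually positive,
eventually zero or eventually negative. Set
\[
 \OO=\{f\in F: w_i(f)\geq0\text{ for all large }i\}.
\]
This is a subring of $F$ containing $f$ or $1/f$ for each
$f\in F^\times$, that is, a valuation ring. It contains $\Q$ because the
$p_i$ are distinct. Its units are the $f$ with $w_i(f)$ eventually zero,
and its maximal ideal consists of the $f$ with $w_i(f)$ eventually
positive.

Since every $w_i(\delta)$ is odd, we cannot write $\delta=uf^2$ with
$u\in\OO^\times$ and $f\in F^\times$. It follows that $\OO\neq F$, so
that $\OO=\OO_b$ for some closed point $b$, and that $\ord_b(\delta)$ is
odd. By \eqref{eq:odd}, the polynomial $H$ has a root in the residue
field $\Q(b)$. Lift this root to $t\in\OO$, so that $H(t)$ lies in the
maximal ideal. For large $i$ we have
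\[
 v_{p_i}\bigl(t(R_i)\bigr)\geq0,
 \qquad
 v_{p_i}\bigl(H(t(R_i))\bigr)>0.
\]
Thus $H$ has a root modulo $p_i$, contradicting $p_i\in\mathcal S$.
\end{proof}

\subsection{From rational fibres to primitive points}

We quote the following extension of a theorem of Vojta
\cite[Corollary~0.3]{Voj}.

\begin{theorem}[Song--Tucker {\cite[Proposition~2.3]{ST}}]\label{thm:ST}
Let $\varphi:C\to C'$ be a nonconstant morphism of curves over a number
field $k$, and let $d\geq1$ be an integer with
\[
 g(C)-1>\bigl(d+g(C')-1\bigr)\deg\varphi.
\]
Then only finitely many $P\in C(\bar k)$ satisfy both $[k(P):k]=d$ and
$k(\varphi(P))=k(P)$.
\end{theorem}

We can now recover the parity statement of \cite[Theorem~3.5]{MT}.

\begin{theorem}\label{thm:parity}
There is a finite set of primes $\Sigma$ such that $v_p(\Delta_L)$ is
even for every $p\in\mathcal S\setminus\Sigma$ and every primitive field
$L$ of degree $n$ with $C(L)_{\news}\neq\varnothing$.
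\end{theorem}

\begin{proof}
Write $L=\Q(P)$ with $P\in C(\Qbar)$, and let $R=\psi(P)$. By
primitivity, $\Q(R)$ is $\Q$ or $L$. Since $g-1>n^2$,
Theorem~\ref{thm:ST} with $d=n$ shows that the second case occurs for
only finitely many $P$. By Lemma~\ref{lem:fibre}, outside a finite set of
points $P$ we therefore have $R\in E(\Q)$, $\delta(R)\in\Q^\times$ and
$\Delta_L\in\delta(R)\Q^{\times2}$. Now apply
Proposition~\ref{prop:limit}, and let $\Sigma$ consist of $\Sigma_0$ and
the primes dividing $\Delta_{\Q(P)}$ for the finitely many excluded $P$.
\end{proof}

\subsection{Integers with parity conditions}

\begin{lemma}\label{lem:count}
Let $\mathcal T$ be any set of primes, and let $\mathcal M(X)$ be the set
of positive integers $m\leq X$ with $v_p(m)$ even for all
$p\in\mathcal T$. For $X\geq2$ and $s=1+1/\log X$, we have
\[
 \#\mathcal M(X)\ll
 \frac{X}{\log X}\exp\Bigl(\sum_{p\notin\mathcal T}p^{-s}\Bigr).
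\]
\end{lemma}

\begin{proof}
Let $q$ run over the numbers $p^2$ with $p\in\mathcal T$ and $p$ with
$p\notin\mathcal T$, and let $k$ run over the positive integers. Each
$m\in\mathcal M(X)$ is uniquely a product of powers of the $q$. Hence
$\log m=\sum_{q^k\mid m}\log q$, and each quotient $a=m/q^k$ lies in
$\mathcal M(X)$. Chebyshev's estimate gives
$\sum_{q^k\leq Y}\log q\leq2\sum_{p^k\leq Y}\log p\ll Y$ for $Y\geq1$.
Summing $\log X=\log(X/m)+\log m$ over $m\in\mathcal M(X)$, we find
\[
 \#\mathcal M(X)\log X
 =\sum_{a\in\mathcal M(X)}
  \Bigl(\log\frac Xa+\sum_{q^k\leq X/a}\log q\Bigr)
 \ll X\sum_{a\in\mathcal M(X)}\frac1a.
\]
For $a\leq X$ we have $a^{s-1}\leq e$. As $\sum_pp^{-2}$ converges, it
follows that
\[
 \sum_{a\in\mathcal M(X)}\frac1a
 \leq e\prod_q(1-q^{-s})^{-1}
 \ll\exp\Bigl(\sum_{p\notin\mathcal T}p^{-s}\Bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

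Take $\mathcal T=\mathcal S\setminus\Sigma$. Theorem~\ref{thm:parity}
says that $\mathcal D_{C,n}(X)\subseteq\mathcal M(X)$.

If $B_\psi=\varnothing$, then $H=1$ and $\mathcal S$ contains every
prime. Each element of $\mathcal M(X)$ is thus a square times a divisor
of $\prod_{p\in\Sigma}p$. Hence
$\#\mathcal D_{C,n}(X)\leq2^{\#\Sigma}X^{1/2}$, which is part~(1).

In part~(2), the group $G_\psi$ contains a derangement and its identity
is not one, so $0<\alpha_\psi<1$. For $X\geq2$, the number $s=1+1/\log X$
lies in $(1,3]$. Since $\Sigma$ is finite, Lemma~\ref{lem:density} gives
\[
 \sum_{p\notin\mathcal T}p^{-s}=(1-\alpha_\psi)\log\log X+O_\psi(1).
\]
By Lemma~\ref{lem:count},
\[
 \#\mathcal D_{C,n}(X)
 \ll_\psi\frac{X}{\log X}(\log X)^{1-\alpha_\psi}
 =\frac{X}{(\log X)^{\alpha_\psi}},
\]
which completes the proof.\qed

\begin{remark}
The genera of $C$ and $E$ entered only through Theorem~\ref{thm:ST}. The
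argument therefore also gives the extensions of Theorem~\ref{thm:main}
noted in \cite[Remarks~3.6 and~3.7]{MT}. In particular, $E$ may be
replaced by any curve of genus $g_0$ with $g-1>n(n+g_0-1)$.
\end{remark}

\begin{remark}
The limit argument does not exhibit $\Sigma_0$, whereas an integral model
would. Theorem~\ref{thm:main} loses nothing by this, since in both proofs
the implied constants already depend on the finite set in
Theorem~\ref{thm:ST}, which that theorem does not determine effectively.
\end{remark}

\end{document}
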